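\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Automorphism group schemes of lattice vertex algebras via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

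\begin{abstract}
Carnahan and Kobayashi described the graded automorphisms of the vertex algebra of a positive definite even lattice as a smooth affine group scheme over $\bZ$, with a split reductive normal subgroup whose quotient is the outer automorphism group of the lattice. We give a short proof of their theorem. We find the derivations of the vertex algebra over any field by comparing degrees of polynomials in one identity, and deduce the rest from the theory of algebraic groups over algebraically closed fields.
\end{abstract}

\maketitle

\tableofcontents

\subsection*{Introduction}

The vertex algebra $V_L$ of a positive definite even lattice $L$ is defined over the integers \cite{B86}, so one can ask for its automorphisms over all commutative rings at once. Over $\bC$ the answer is due to Dong and Nagatomo \cite{DN99}: the group is generated by exponentials of zero modes of weight one vectors and by lifts of isometries of $L$. Carnahan and Kobayashi \cite[Theorem 4.4.1]{CK25} gave the integral version. The graded automorphisms form a smooth affine group scheme, which is the product of a split reductive group $G_L$ and a finite flat group $O(\tilde L)$. The two factors meet in the Tits group of $G_L$, and the quotient by $G_L$ is the orthogonal group of $L$ modulo its Weyl group. We reprove this result in full as Theorem \ref{thm:main}.

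The proof in \cite{CK25} obtains $G_L$ from the existence theorem for reductive group schemes. It makes $G_L$ act on $V_L$ by means of a presentation by generators and relations and a comparison with the complex group. It then accounts for all automorphisms using \'etale-local conjugacy of maximal tori and a sheaf argument. We need none of these steps, because we find $G_L$ as the identity component of the automorphism group. We show that over any field, the derivations of $V_L$ are spanned by those coming from the obvious torus and from the roots of $L$. The geometric fibers of the automorphism group are therefore smooth, and textbook arguments give their structure. Flatness over $\bZ$ follows because the generators of each fiber lift to characteristic zero.

The only real computation is that of the derivations (Theorem \ref{thm:der}). A derivation that shifts the lattice grading by $\alpha \neq 0$ is determined by its value on $e^{-\alpha}$. This value is constrained by the vanishing of $Y(e^{-\alpha},z)e^{-\alpha}$ to order $(\alpha,\alpha)$, and a degree count shows that $\alpha$ must be a root. The count is the same in every characteristic, including $2$ and the primes dividing $\det L$. It replaces the proof that $G_L$ is normal in \cite[Proposition 4.1.2]{CK25}, which compares Lie algebras of subgroups. As far as we can see, that comparison needs a supplement in positive characteristic, where a smooth connected subgroup is not determined by its Lie algebra. In our approach normality is automatic.

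Several ingredients are borrowed. The reduction to the normalizer of a torus is the method of \cite{DN99} and \cite{CK25}, and the group $O(\tilde L)$ is from \cite{CK25}. Representability is known in greater generality \cite{DG02, CK25, GMP26}, and integrality of the root exponentials is known from \cite{B86, B98, GL13}; we include short proofs of both. Proving smoothness of an automorphism group by counting derivations is a familiar device from the theory of exceptional groups (see \cite[\S 25]{KMRT98}). Our choice of relation was guided by Roitman's presentation of lattice vertex algebras \cite{R02}. Over $\bC$, Han \cite{H26} has recently shown that all derivations of a simple rational $C_2$-cofinite vertex operator algebra of CFT type are inner. We have not found Theorem \ref{thm:der} in the literature in positive characteristic, where derivations need not be inner.

\subsection*{Overview of the paper}

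Section 1 recalls the construction of $V_L$ and shows that its automorphism functor is representable.

Section 2 describes the torus, the group $O(\tilde L)$, and the root groups.

Section 3 computes the derivations.

Section 4 treats the geometric fibers, then flatness, and then the main theorem.

Section 5 lists some questions.

\section{Review of lattice vertex algebras over the integers}

\subsection{The integral form}

Throughout, $L$ is a positive definite even lattice of rank $\ell$, with dual lattice $L^\vee$ and quadratic form $q(\lambda) = (\lambda,\lambda)/2$. Its set of \textbf{roots} is $\Phi = \{\alpha \in L \mid q(\alpha) = 1\}$. The reflections $\sigma_\alpha(\lambda) = \lambda - (\lambda,\alpha)\alpha$ in the roots generate the \textbf{Weyl group} $W_L$, a normal subgroup of the finite group $O(L)$. All rings are commutative, and a ring used as a subscript denotes base change.

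We fix a bimultiplicative map $\eps: L \times L \to \{\pm 1\}$ with $\eps(\lambda,\lambda) = (-1)^{q(\lambda)}$. Then $\eps(\lambda,\mu)\eps(\mu,\lambda) = (-1)^{(\lambda,\mu)}$, and any other cocycle with this commutator gives isomorphic objects below.

\begin{defn}
Let $M_\bQ$ be the symmetric algebra on symbols $\lambda(-n)$, for $n \geq 1$, that are linear in $\lambda \in L_\bQ$. Let $M \subset M_\bQ$ be the subring generated by the coefficients of the series
\[ E_\lambda(z) = \exp\Big( \sum_{n \geq 1} \frac{\lambda(-n)}{n} z^n \Big), \qquad \lambda \in L. \]
We set $V = V_L = \bigoplus_{\lambda \in L} V^\lambda$, where $V^\lambda = Me^\lambda$, and we identify $M$ with $V^0$ and $\unit$ with $e^0$. The \textbf{weight} grading $V = \bigoplus_{n \geq 0} V_{(n)}$ gives weight $n$ to $\lambda(-n)$ and weight $q(\lambda)$ to $e^\lambda$.
\end{defn}

Given any basis $\beta_1,\ldots,\beta_\ell$ of $L$, write $E_{\beta_i}(z) = \sum_{n \geq 0} s_{i,n}z^n$. We have $E_{\lambda+\mu} = E_\lambda E_\mu$, and $s_{i,n} - \beta_i(-n)/n$ is a polynomial in the $\beta_i(-j)$ with $j<n$. Hence $M$ is the polynomial ring over $\bZ$ in the variables $s_{i,n}$, $n \geq 1$. Each $V_{(n)}$ is free of finite rank, and the lowest weight space of $V^\lambda$ is $\bZ e^\lambda$.

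We recall the vertex operators $Y(u,z) = \sum_n u_n z^{-n-1}$ on $V_\bQ$ from \cite[Chapter 8]{FLM88}. For $n \geq 1$, let $\nu(-n)$ act by multiplication, and let $\nu(n)$ act as the derivation $\mu(-j) \mapsto n\delta_{n,j}(\nu,\mu)$ of $M_\bQ$. Let $\nu(0)$ act on $V^\mu_\bQ$ by $(\nu,\mu)$, and put $\nu(z) = \sum_{n \in \bZ} \nu(n)z^{-n-1}$. For $P \in M_\bQ$, the operator $Y(P,z)$ is obtained from $P$ by substituting $\partial_z^{n-1}\nu(z)/(n-1)!$ for $\nu(-n)$ and normally ordering. Also,
\[ Y(e^\lambda,z)Pe^\mu = \eps(\lambda,\mu)\, z^{(\lambda,\mu)} E_\lambda(z) \exp\Big( -\sum_{n \geq 1} \frac{\lambda(n)}{n}z^{-n} \Big) P e^{\lambda+\mu}. \]
These formulas determine a graded vertex algebra structure on $V_\bQ$, whose products respect the $L$-grading. We take the following basic fact about the construction as known.

\begin{thm} \label{thm:form} (\cite{B86}, \cite{P92}, \cite[Theorem 3.3]{DG12})
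$V$ is the vertex subalgebra of $V_\bQ$ generated over $\bZ$ by the vectors $e^\lambda$, $\lambda \in L$.
\end{thm}

\begin{lem} \label{lem:formulas}
For $\lambda,\mu \in L$ and $P \in M$, we have
\begin{align}
Y(e^\lambda,z)Pe^\mu &= \eps(\lambda,\mu)\, z^{(\lambda,\mu)} E_\lambda(z)\, \phi_\lambda(P)\, e^{\lambda+\mu}, \label{eq:phi} \\
Y(P,z)e^\lambda &= \psi_\lambda(P)\, e^\lambda, \label{eq:psi}
\end{align}
where $\phi_\lambda: M \to M[z^{-1}]$ and $\psi_\lambda: M \to M((z))$ are the ring homomorphisms given, coefficientwise in $y$, by
\[ \phi_\lambda(E_\nu(y)) = (1-y/z)^{(\lambda,\nu)} E_\nu(y), \qquad \psi_\lambda(E_\nu(y)) = (1+y/z)^{(\lambda,\nu)} \frac{E_\nu(z+y)}{E_\nu(z)}. \]
\end{lem}
\begin{proof}
The exponential in $Y(e^\lambda,z)$ is the substitution $\nu(-n) \mapsto \nu(-n) - (\lambda,\nu)z^{-n}$, which gives \eqref{eq:phi}. When a normally ordered product is applied to $e^\lambda$, the positive modes contribute nothing and $\nu(0)$ acts as $(\lambda,\nu)$. So \eqref{eq:psi} holds for the ring homomorphism $\nu(-n) \mapsto \partial_z^n \log F(z)/(n-1)!$, where $F(z) = z^{(\lambda,\nu)}E_\nu(z)$. By Taylor's formula, this homomorphism sends $E_\nu(y)$ to $F(z+y)/F(z)$.
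\end{proof}

The conformal vector of $V_\bQ$ is given in terms of the dual basis $\{\beta_i^*\}$ by
\[ \omega = \sum_i q(\beta_i^*)\, \beta_i(-1)^2 + \sum_{i<j} (\beta_i^*,\beta_j^*)\, \beta_i(-1)\beta_j(-1). \]
Since $\beta_i^* \in L \otimes \bZ[1/\det L]$, its coefficients lie in $\bZ[1/\det L]$. Thus $V_R$ is a vertex operator algebra whenever $\det L$ is invertible in $R$ (compare \cite{M15}, \cite{CK25}). Its vertex operator algebra automorphisms are the weight-preserving automorphisms that fix $\omega$.

\subsection{Generators and the automorphism functor}

\begin{lem} \label{lem:generators}
Each of the following sets generates the vertex algebra $V$:
\begin{enumerate}
\item $\{e^{\pm\beta_1},\ldots,e^{\pm\beta_\ell}\}$, for any basis of $L$.
\item $\{e^{-\alpha}\} \cup \{e^\lambda \mid (\lambda,\alpha) \geq 0\}$, for any nonzero $\alpha \in L$.
\end{enumerate}
\end{lem}
\begin{proof}
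The leading term of \eqref{eq:phi} gives
\begin{equation} \label{eq:product}
(e^\lambda)_{-(\lambda,\mu)-1}\, e^\mu = \eps(\lambda,\mu)\, e^{\lambda+\mu}.
\end{equation}
By Theorem \ref{thm:form}, it is therefore enough that the exponents generate $L$ as a monoid. This is clear in the first case. In the second, write $\lambda = (\lambda + n\alpha) + n(-\alpha)$ with $n$ large.
\end{proof}

\begin{defn}
For a ring $R$, let $A(R)$ be the group of weight-preserving automorphisms of the $R$-vertex algebra $V_R$. We also write $\Aut V_L$ for the functor $A$.
\end{defn}

\begin{lem} \label{lem:representable}
$A$ is an affine group scheme of finite type over $\bZ$.
\end{lem}
\begin{proof}
The conditions $g\unit = \unit$ and $g(u_nv) = (gu)_n(gv)$, for $u,v$ in a homogeneous basis of $V$, are polynomial equations in the matrix entries of $g$. So $A$ is a closed subscheme of the affine scheme $\prod_n GL(V_{(n)})$. Its coordinate ring is generated by the matrix entries of $g$ and $g^{-1}$, where $g$ is the universal automorphism. Every vector of $V$ is an integral combination of iterated products of the $e^{\pm\beta_i}$. Hence all of these entries are polynomials in the finitely many coordinates of the vectors $ge^{\pm\beta_i}$ and $g^{-1}e^{\pm\beta_i}$.
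\end{proof}

\section{Explicit symmetries}

\subsection{The torus and the cover of the lattice}

Let $T$ be the split torus with $T(R) = \Hom(L,R^\times)$. Letting $t \in T(R)$ act on $V_R^\lambda$ by the scalar $t(\lambda)$ defines a homomorphism $T \to A$. It is a closed immersion, since each character $t \mapsto t(\lambda)$ is a matrix entry. We write $T[2]$ for the subgroup scheme $\Hom(L,\mu_2)$.

\begin{defn} (\cite[Section 3]{CK25})
The \textbf{$\mu_2$-cover} $\tilde L$ is the scheme $\mu_2 \times L$ with the group law $(a,\lambda)(b,\mu) = (\eps(\lambda,\mu)ab, \lambda+\mu)$. We write $O(\tilde L)$ for the sheaf of automorphisms of $\tilde L$ that cover an isometry of $L$.
\end{defn}

The group scheme $\mu_2$ has no nontrivial automorphisms. So an $R$-point of $O(\tilde L)$ is given, Zariski locally, by $(a,\lambda) \mapsto (\eta(\lambda)a, w\lambda)$, where $w \in O(L)$ and $\eta: L \to \mu_2(R)$ satisfies
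\[ \eps(w\lambda,w\mu)\,\eta(\lambda)\eta(\mu) = \eps(\lambda,\mu)\,\eta(\lambda+\mu). \]
For each $w$ there is a solution $\eta_w: L \to \{\pm 1\}$, because the cocycle $\eps(w\lambda,w\mu)\eps(\lambda,\mu)$ is symmetric and abelian extensions of $L$ split. The solutions over $R$ are then the products of $\eta_w$ with elements of $T[2](R)$.

The pair $(w,\eta)$ acts on $V_R$ by $Pe^\lambda \mapsto \eta(\lambda)\,w(P)\,e^{w\lambda}$, where $w(E_\nu) = E_{w\nu}$. The pair $(w,\eta_w)$ respects the formulas for the vertex operators, so it gives an element $\hat w \in A(\bZ)$, and $\hat w$ fixes $\omega$. The other pairs act by products of the $\hat w$ with points of $T[2]$. Distinct isometries permute the summands $V^\lambda$ differently, so the closed subschemes $T[2]\hat w$ of $A$ are disjoint. Thus $O(\tilde L)$ is identified with the finite flat closed subgroup
\begin{equation} \label{eq:OL}
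O(\tilde L) = \coprod_{w \in O(L)} T[2]\,\hat w \ \subset\ A.
\end{equation}

\begin{lem} \label{lem:normalizer}
Let $R$ be a nonzero ring and let $g \in A(R)$.
\begin{enumerate}
\item If $w \in GL(L)$ satisfies $gV_R^\lambda = V_R^{w\lambda}$ for all $\lambda$, then $w \in O(L)$ and $g \in T(R)\hat w$.
\item If $\Spec R$ is connected and $g$ normalizes $T_R$, then there is such a $w$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), comparing lowest weights gives $q(w\lambda) = q(\lambda)$. After replacing $g$ by $g\hat w^{-1}$, we may assume $w = 1$. Then $g$ preserves each lowest weight space, so $ge^\lambda = t(\lambda)e^\lambda$ with $t(\lambda) \in R^\times$. By \eqref{eq:product}, $t$ is a homomorphism. Now $g = t$, since they agree on generators.

For (2), conjugation by $g$ induces an automorphism $w$ of the character group $L$ of $T_R$, and $V_R^\lambda$ is the submodule on which $T_R$ acts through the character $\lambda$.
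\end{proof}

In particular, $\hat w_1 \hat w_2 \in T(\bZ)\,\widehat{w_1w_2}$ for all $w_1,w_2 \in O(L)$.

\subsection{Root groups}

For $\alpha \in \Phi$, the zero mode $D_\alpha = (e^\alpha)_0$ is a weight-preserving derivation of $V$, by the commutator formula. It maps $V^\lambda$ to $V^{\lambda+\alpha}$, so it is nilpotent on each $V_{(n)}$. From \eqref{eq:phi} we read off
\begin{equation} \label{eq:Dalpha}
D_\alpha e^\lambda = 0 \ \text{ if } (\lambda,\alpha) \geq 0, \qquad D_\alpha e^{-\alpha} = -\alpha(-1), \qquad D_\alpha\, \alpha(-1) = -2e^\alpha.
\end{equation}

\begin{lem} \label{lem:root-groups}
For each root $\alpha$, the formula $x_\alpha(c) = \exp(cD_\alpha)$ defines a homomorphism $x_\alpha: \bG_a \to A$ over $\bZ$. The element $n_\alpha = x_\alpha(1)x_{-\alpha}(1)x_\alpha(1)$ lies in $T(\bZ)\hat\sigma_\alpha$.
\end{lem}
\begin{proof}
The operator $\exp(cD_\alpha)$ is an automorphism of $V_{\bQ[c]}$. By \eqref{eq:Dalpha}, it fixes $e^\lambda$ when $(\lambda,\alpha) \geq 0$, and it sends $e^{-\alpha}$ to $e^{-\alpha} - c\,\alpha(-1) + c^2e^\alpha$. By Lemma \ref{lem:generators}(2) it preserves $V_{\bZ[c]}$, and so does its inverse $\exp(-cD_\alpha)$. This proves the first claim.

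We have $[D_\alpha,D_{-\alpha}] = (D_\alpha e^{-\alpha})_0 = -\alpha(0)$, so $(D_\alpha, \alpha(0), -D_{-\alpha})$ is an $\mathfrak{sl}_2$-triple of operators on $V_\bQ$, and $n_\alpha$ is its standard Weyl element. Conjugation by $n_\alpha$ therefore negates $\alpha(0)$. It fixes $\nu(0)$ when $(\nu,\alpha) = 0$, since $\nu(0)$ then commutes with $D_{\pm\alpha}$. The $V^\lambda$ are the joint eigenspaces of the operators $\nu(0)$ on $V$, so $n_\alpha V^\lambda = V^{\sigma_\alpha\lambda}$. Now apply Lemma \ref{lem:normalizer}.
\end{proof}

\section{Infinitesimal symmetries}

\subsection{Derivations over a field}

Let $k$ be a field, and let $k[\delta]$ be the ring of dual numbers. The Lie algebra of $A_k$ consists of the operators $D$ with $1 + \delta D \in A(k[\delta])$. These are the weight-preserving linear maps $D: V_k \to V_k$ that satisfy $D(u_nv) = (Du)_nv + u_n(Dv)$. Such a derivation is zero if it kills a generating set.

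\begin{thm} \label{thm:der}
For every field $k$, we have
\[ \Lie A_k = \Lie T_k \oplus \bigoplus_{\alpha \in \Phi} kD_\alpha. \]
\end{thm}
\begin{proof}
Decomposing $\Lie A_k$ under the adjoint action of $T_k$, we need only consider a derivation $D$ with $DV_k^\lambda \subset V_k^{\lambda+\alpha}$ for some fixed $\alpha \in L$ and all $\lambda$. If $\alpha = 0$, then $1 + \delta D \in T(k[\delta])$ by Lemma \ref{lem:normalizer}, so $D \in \Lie T_k$.

Suppose $\alpha \neq 0$, and put
\[ \gamma = -\alpha, \qquad m = q(\gamma), \qquad u = De^\gamma. \]
Then $u \in M_k$ is homogeneous of weight $m$. If $(\lambda,\alpha) \geq 0$, then $q(\lambda+\alpha) > q(\lambda)$, so $V_k^{\lambda+\alpha}$ has no nonzero vector of weight $q(\lambda)$, and $De^\lambda = 0$. By Lemma \ref{lem:generators}(2), $D$ is zero if $u$ is zero.

Choose the basis of $L$ so that $\gamma = d\beta_1$ with $d \geq 1$. If $\alpha$ is a root, then $d = 1$ and $D_\alpha e^\gamma = s_{1,1}$ by \eqref{eq:Dalpha}. In that case we subtract a multiple of $D_\alpha$ from $D$, so that $u$ does not involve $s_{1,1}$. It now suffices to prove that $u = 0$. Suppose that $u \neq 0$.

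By \eqref{eq:phi}, the series $Y(e^\gamma,z)e^\gamma$ is divisible by $z^{2m}$. Applying $D$, we find that the same is true of $Y(e^\gamma,z)u + Y(u,z)e^\gamma$. Put $f = E_{\beta_1}(z) = 1 + \sum_{n \geq 1} s_{1,n}z^n$, so that $E_\gamma(z) = f^d$. Lemma \ref{lem:formulas} then gives
\begin{equation} \label{eq:key}
f^d\,\phi_\gamma(u) + \psi_\gamma(u) \in z^{2m}M_k[[z]].
\end{equation}

In the rest of the proof, \emph{degree} means total degree in the variables $s_{1,1}, s_{1,2}, \ldots$, with the other variables $s_{i,n}$ treated as constants. We say that a series in $z$ has degree at most $j$ if all of its coefficients do. Let $N$ be the degree of $u$. The formulas in Lemma \ref{lem:formulas} show the following.
\begin{enumerate}
\item[(a)] The series $f$ and $f\psi_\gamma(s_{1,n})$ have degree at most $1$, and $\psi_\gamma(s_{i,n})$ has degree $0$ for $i > 1$. Hence $f^N\psi_\gamma(u)$ has degree at most $N$.
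\item[(b)] The map $\phi_\gamma$ does not raise degrees, and it is the identity modulo $z^{-1}$. Hence $\phi_\gamma(u)$ has degree at most $N$, and its component $h \in M_k[z^{-1}]$ of degree $N$ has a nonzero $z^0$-coefficient.
\end{enumerate}
Multiply \eqref{eq:key} by $f^N$ and take the component of degree $2N+d$. By (a), the second summand contributes nothing. By (b), we are left with
\[ (f-1)^{N+d}\,h \in z^{2m}M_k[[z]]. \]
The ring $M_k$ is a domain, $f-1$ has order $1$ in $z$, and $h$ has order at most $0$. Therefore
\[ 2m \leq N + d. \]
On the other hand, $N \leq m$ because every variable has positive weight, and $d \leq d^2q(\beta_1) = m$. Both inequalities must be equalities, which forces $N = m = d = 1$. So $\alpha$ is a root and $u$ involves $s_{1,1}$, a contradiction.
\end{proof}

\begin{rem}
Each $D_\alpha$ is nonzero over $k$, as we saw in the proof, so $\dim \Lie A_k = \ell + |\Phi|$. This Lie algebra should not be identified with the weight one space of $V_k$. On the lattice degree zero parts, the map $v \mapsto v_0$ is the natural map $L \otimes k \to L^\vee \otimes k$, which is bijective only when $\det L \neq 0$ in $k$.
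\end{rem}

\section{The automorphism group scheme}

\subsection{Standard facts about algebraic groups}

We use three facts about a smooth affine group $H$ over an algebraically closed field $k$.
\begin{enumerate}
\item[(F1)] The subgroup of $H(k)$ generated by a family of closed connected subgroups is closed and connected \cite[2.2.7]{S98}.
\item[(F2)] If $H$ is connected, then its maximal tori are conjugate under $H(k)$ \cite[6.4.1]{S98}.
\item[(F3)] Let $H$ be connected and reductive, with maximal torus $S$. Its roots are the nonzero weights of $S$ on $\Lie H$, and there are $\dim H - \dim S$ of them. The Weyl group $N_H(S)/S$ is generated by the reflections $\lambda \mapsto \lambda - \langle \lambda,\beta^\vee \rangle\beta$ of the character group, as $\beta$ runs over the roots \cite[7.1.9, 8.1.2, 8.1.3]{S98}. It contains no other reflections \cite[1.14]{H90}.
\end{enumerate}
We also use two facts over $\bZ$. The second serves only to match our group with the one in \cite{CK25}.
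\begin{enumerate}
\item[(F4)] In a smooth group scheme, the identity components of the fibers form an open subgroup scheme \cite[Exp.~VI$_{\mathrm B}$, 3.10]{SGA3}.
\item[(F5)] A split reductive group is determined up to isomorphism by its root datum \cite[Exp.~XXIII, 4.1]{SGA3}. Its root group for $\alpha$ is the image of any homomorphism $x$ from $\bG_a$ that satisfies $tx(c)t^{-1} = x(\alpha(t)c)$ for $t$ in the torus and whose derivative generates the root space \cite[4.1.4]{C14}.
\end{enumerate}

\subsection{Geometric fibers}

\begin{prop} \label{prop:fibers}
Let $k$ be an algebraically closed field, and let $H$ be the identity component of $A_k$.
\begin{enumerate}
\item $A_k$ is smooth, and $H(k)$ is generated by $T(k)$ and the groups $x_\alpha(k)$, $\alpha \in \Phi$.
\item $H$ is reductive, with maximal torus $T_k$ and root datum $(L,\Phi,L^\vee,\Phi)$.
\item $A(k) = \bigcup_{w \in O(L)} H(k)\hat w$, and $\hat w \in H(k)$ if and only if $w \in W_L$.
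\end{enumerate}
\end{prop}
\begin{proof}
(1) By (F1), applied in $(A_k)_{\mathrm{red}}$, the given subgroups generate a smooth connected closed subgroup $H'$. Its Lie algebra contains $\Lie T_k$ and all $D_\alpha$, so it is all of $\Lie A_k$ by Theorem \ref{thm:der}. Thus $\dim A_k \geq \dim H' = \dim \Lie A_k$. It follows that $A_k$ is smooth and $H' = H$.

(2) The torus $T_k$ is maximal, because it is its own centralizer by Lemma \ref{lem:normalizer}. Let $\bar H$ be the quotient of $H$ by its unipotent radical. Then $T_k$ maps isomorphically onto a maximal torus of $\bar H$. Since $\Lie \bar H$ is a quotient of $\Lie H$, the roots of $\bar H$ form a subset of $\Phi$.

Conversely, let $\alpha \in \Phi$. By Lemma \ref{lem:root-groups}, the element $n_\alpha \in H(k)$ normalizes $T_k$ and induces $\sigma_\alpha$ on $L$. By (F3), $\sigma_\alpha$ is the reflection attached to some root of $\bar H$. That root lies in $\Phi \cap \bQ\alpha = \{\pm\alpha\}$. So $\alpha$ is a root of $\bar H$, and its coroot is $(\alpha,-)$. Now $\dim \bar H = \ell + |\Phi| = \dim H$, so $H = \bar H$.

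(3) Let $g \in A(k)$. Then $gT_kg^{-1}$ is a maximal torus of $H$, so by (F2) there is an $h \in H(k)$ such that $hg$ normalizes $T_k$. By Lemma \ref{lem:normalizer}, $hg \in T(k)\hat w$ for some $w$, so $g \in H(k)\hat w$.

If $\hat w \in H(k)$, then $w$ lies in the Weyl group of $H$, which is $W_L$ by (2). Conversely, if $w \in W_L$, then $\hat w$ is a product of elements $n_\alpha$ and an element of $T(\bZ)$, so it lies in $H(k)$.
\end{proof}

\subsection{Flatness}

\begin{prop} \label{prop:smooth}
$A$ is smooth over $\bZ$.
\end{prop}
\begin{proof}
Since $A$ is of finite type with smooth geometric fibers, it suffices to show that the ideal $I$ of $\bZ$-torsion elements in its coordinate ring $\cO$ is zero.

Let $p$ be a prime, let $k = \overline{\bF}_p$, and let $\Lambda$ be a torsion-free local ring with residue field $k$, such as the ring of Witt vectors. By Proposition \ref{prop:fibers}, $A(k)$ is generated by $T(k)$, the $x_\alpha(k)$ and the $\hat w$. All of these lift to $A(\Lambda)$, so $A(\Lambda) \to A(k)$ is surjective. An element of $I$ vanishes on $A(\Lambda)$, hence on $A(k)$. As $A_k$ is reduced, this gives $I \subset p\cO$, and so $I = pI$.

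This holds for every $p$, so $I = nI$ for every $n \geq 1$. But $I$ is a finitely generated ideal, so some $n \geq 1$ kills it. Hence $I = 0$.
\end{proof}

\subsection{Main Theorem}

\begin{defn} (\cite{CK25})
$G_L$ is the split reductive group over $\bZ$ with maximal torus $T$ and root datum $(L,\Phi,L^\vee,\Phi)$. Its \textbf{Tits group} $\tilde W_L$ is the subgroup scheme generated by the translates of $T[2]$ by elements of $N_{G_L}(T)(\bZ)$.
\end{defn}

\begin{thm} \label{thm:main}
Let $L$ be a positive definite even lattice.
\begin{enumerate}
\item The functor $\Aut V_L$ of weight-preserving automorphisms is represented by a smooth affine group scheme of finite type over $\bZ$.
\item $G_L$ is an open and closed normal subgroup of $\Aut V_L$, with its torus acting through the $L$-grading and its root groups acting through the $x_\alpha$.
\item $\Aut V_L = G_L\,O(\tilde L)$. More precisely, $(\Aut V_L)(R) = G_L(R)\,O(\tilde L)(R)$ for every ring $R$.
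\item The quotient $\Aut V_L/G_L$ is the constant group $O(L)/W_L$.
\item The scheme-theoretic intersection $G_L \cap O(\tilde L)$ is the Tits group $\tilde W_L$, and it is an extension of $W_L$ by $T[2]$.
\item The functor of vertex operator algebra automorphisms of $V_{L,R}$, on rings $R$ in which $\det L$ is invertible, is represented by $(\Aut V_L)_{\bZ[1/\det L]}$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is Lemma \ref{lem:representable} together with Proposition \ref{prop:smooth}.

(2) Let $G \subset A$ be the open subgroup scheme given by (F4). It is normal, since conjugation by any $R$-point of $A$ preserves the identity components of the fibers of $A_R$. Let $w_1 = 1, w_2, \ldots, w_j$ represent the cosets of $W_L$ in $O(L)$. The translates $G\hat w_i$ are open, and by Proposition \ref{prop:fibers}(3), each geometric point of $A$ lies in exactly one of them. So we have a decomposition of schemes
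\begin{equation} \label{eq:cosets}
A = G\hat w_1 \amalg \cdots \amalg G\hat w_j,
\end{equation}
and $\hat w \in G(\bZ)$ exactly when $w \in W_L$. In particular $G$ is closed in $A$, hence affine.

The homomorphisms from $T$ and $\bG_a$ factor through $G$, because their sources have connected fibers. By Proposition \ref{prop:fibers}(2), $G$ is a reductive group scheme with split maximal torus $T$ and root datum $(L,\Phi,L^\vee,\Phi)$. The root space for $\alpha$ is freely generated by $D_\alpha$, as this holds on every fiber, so $G$ is split. Since $tx_\alpha(c)t^{-1} = x_\alpha(t(\alpha)c)$, fact (F5) identifies $G$ with $G_L$ and the images of the $x_\alpha$ with its root groups.

(3) By \eqref{eq:cosets}, an $R$-point of $A$ determines a decomposition $R = R_1 \times \cdots \times R_j$ such that its $i$th component is $g_i\hat w_i$ with $g_i \in G(R_i)$. It is then the product of $(g_i)_i \in G(R)$ and $(\hat w_i)_i \in O(\tilde L)(R)$.

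(4) Send $G\hat w$ to the coset of $w$. By \eqref{eq:cosets} this defines a morphism $A \to O(L)/W_L$ that is surjective on $R$-points for every $R$. It is a homomorphism, because $G$ is normal and $\hat w\hat w' \in T(\bZ)\,\widehat{ww'}$. Its kernel is $G$.

(5) Since $T[2] \subset G$, comparing \eqref{eq:OL} with \eqref{eq:cosets} gives
\[ G \cap O(\tilde L) = \coprod_{w \in W_L} T[2]\,\hat w, \]
which is an extension of $W_L$ by $T[2]$. By Lemma \ref{lem:normalizer}, $N_G(T)(\bZ)$ is the union of the cosets $T(\bZ)\hat w$ with $w \in W_L$. Moreover $T(\bZ) = T[2](\bZ)$. So the translates that generate $\tilde W_L$ are exactly the pieces $T[2]\hat w$ of the subgroup just displayed.

(6) We must show that the universal automorphism $g$ over $\bZ[1/\det L]$ fixes $\omega$. The coordinates of $g\omega - \omega$ are functions on a smooth $\bZ[1/\det L]$-scheme, so it is enough to check that they vanish on $A(\bC)$. This group is generated by $T(\bC)$, the $\hat w$ and the $x_\alpha(\bC)$, and the first two fix $\omega$. For the last, $e^\alpha$ is a primary vector of weight one, so its zero mode commutes with the Virasoro operators. Thus $D_\alpha\omega = D_\alpha L_{-2}\unit = L_{-2}D_\alpha\unit = 0$.
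\end{proof}

\section{Additional questions}

The proof of Theorem \ref{thm:der} suggests two questions, which we do not address here.
\begin{enumerate}
\item When the characteristic of $k$ divides $\det L$, the vertex algebra $V_k$ has a proper simple quotient, described in \cite{GL26}. Our degree count does not apply to it, since some of the variables $s_{i,n}$ become zero. Extra symmetry does occur, for instance for $A_2$ in characteristic $3$ \cite{GL13}. Can a modified count find all derivations of these quotients?
\item For an odd lattice, $V_L$ is a vertex superalgebra and $q$ takes half-integer values. Does the same identity determine its even and odd derivations in every characteristic?
\end{enumerate}

\end{document}
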